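# Laminar Duals and Random Delays: Non-bipartite Weighted Matching in Linear Streaming Space

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study maximum weight matching in general graphs in the multi-pass streaming model. The algorithms of Ahn and Guha and of Assadi find a $(1-\epsilon)$ approximation in $O(\frac{\log n}{\epsilon})$ passes, but their space grows at least as fast as $\frac{n}{\epsilon}$. We give a randomized polynomial time algorithm that makes the same number of passes and uses $O(n)$ words for every $\epsilon$. Up to a constant factor, this is the space needed to hold the output. More generally, $O(\frac{p}{\epsilon})$ passes and $O(n^{1+1/p})$ words suffice, even if the stream contains deletions. We also give a deterministic algorithm with $\epsilon^{-1-o(1)}\log n$ passes and $n\log^{O(1)}n$ space.

Both algorithms keep the sum of their past dual solutions in the form of a single laminar dual solution. The first delays each edge by a random amount which is fixed at the start. We show that, with these delays, every feasible laminar dual solution has only $O(n)$ nearly tight edges.

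# 1 Introduction

Let $G=(V,E,w)$ be a weighted graph, not necessarily bipartite, with $n$ vertices and $m$ edges, given as a list of edges in adversarial order. How much memory is needed to find a $(1-\epsilon)$ approximate maximum weight matching in about $\frac1\epsilon$ passes over the list? The answer itself may occupy $\Theta(n)$ words, so the natural target is $O(n)$ words, whatever the value of $\epsilon$.

Ahn and Guha [1] gave the first algorithm for this problem with both time and passes polynomial in $\frac1\epsilon$. It is deterministic and uses $O(\frac{1}{\epsilon^7}\log\frac1\epsilon\log n)$ passes and $\tilde O(\frac{n}{\epsilon^8})$ space. They also estimated the maximum cardinality in $O(\frac p\epsilon)$ passes and $\tilde O(n^{1+1/p}/\epsilon^4)$ space. Their later randomized algorithm [2] constructs a weighted matching in $O(\frac p\epsilon)$ passes and $\tilde O(n^{1+1/p}\,\mathrm{poly}(\frac1\epsilon))$ space. Assadi [4] gave a much simpler randomized algorithm with $O(\frac{\log n}{\epsilon})$ passes and $O(\frac{n\log n}{\epsilon})$ words, and derandomized it for unweighted graphs.

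A second line of work makes the number of passes independent of $n$, at the price of a higher power of $\frac1\epsilon$; see Terao [20] and Chen [8]. For weighted graphs, Chen obtains $O(\frac{1}{\epsilon^2}\log\frac1\epsilon)$ passes and $O(\frac{n\log n}{\epsilon^2})$ words deterministically. Semi-streaming algorithms need $\Omega(\log\frac1\epsilon)$ passes [15].

All of these algorithms leave the near linear space regime when $\epsilon=n^{-\Omega(1)}$. Assadi, Jambulapati, Jin, Sidford and Tian [5] avoid this for unweighted bipartite graphs, where they use $O(n)$ words and $O(\frac{\log n}{\epsilon}\log\frac1\epsilon)$ passes. Their method does not handle odd set constraints, and in the weighted case its number of passes can grow linearly with the largest weight.

**Our Results:** We prove two theorems for weighted general graphs. In both, the space does not depend on $\epsilon$ and the running time is polynomial.

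- A randomized algorithm finds a $(1-\epsilon)$ approximate matching in $O(\frac{\log n}{\epsilon})$ passes and $O(n)$ words. For every $1\le p\le\log n$ it can instead use $O(\frac p\epsilon)$ passes and $O(n^{1+1/p})$ words (Theorem 5). It fails with exponentially small probability, reports its failures, and also works when edges are both inserted and deleted. This saves a factor of $\frac{\log n}{\epsilon}$ in space over [4].

- A deterministic algorithm finds a $(1-\epsilon)$ approximate matching in $O(\epsilon^{-1-O(1/\log\log n)}\log n)$ passes and $n\log^{O(1)}n$ words (Theorem 10). This improves both the passes and the space of the deterministic algorithm in [1].

We do not obtain $\epsilon^{-1+\Omega(1)}\log^{O(1)}n$ passes in near linear space independent of $\epsilon$. We also do not match the randomized bounds deterministically.

**Our Techniques:** The closest earlier algorithm is Assadi's [4], which reweights edges in the manner of Clarkson [9]. It samples edges, solves the dual problem on the sample, and doubles the importance of the uncovered edges. A factor of $\frac1\epsilon$ enters its space twice. It stores the duals of all iterations, and each sample must be accurate enough that the errors of all iterations can be added up.

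We remove the first factor by viewing a dual solution as a weight function on the complete graph. We increase this function on a few edges and solve the resulting matching problem offline. The new dual is laminar and dominates the old one. Its extra cost is paid for by a matching of $G$.

We remove the second factor by making all random choices once. Each edge receives a geometric delay, similar to the random start times of Miller, Peng and Xu [17]. A pass stores only the edges that are nearly tight for the delayed weights. A direct union bound over laminar duals would lose a factor of $\log n$ in their number. We instead pass to maximum spanning trees and count them by their degree vectors, as Postnikov [19] does for trees in a triangulation. We then apply the counting method of Clarkson and Shor [10], with limited independence as in Mulmuley [18]. When all vertex duals are zero, the resulting statement is a relative of the sampling lemma of Karger, Klein and Tarjan [14].

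The deterministic algorithm replaces the delays by one net of edges for each dyadic time scale. The nets are built by merging and halving [16, 6]. The halving step uses the trace method, as in Alon and Roichman [3].

**Roadmap:** Section 2 describes the dual program and the step common to both algorithms. Section 3 gives the randomized algorithm and Section 4 the deterministic one.

# 2 Preliminaries

The graph is simple, $n\ge2$, and $0<\epsilon<1$. The weights are positive integers. The weights and $\frac1\epsilon$ are at most $n^{O(1)}$, and a word has $\Theta(\log n)$ bits. Larger weights can be handled by finding the largest weight $w_{\max}$ in one extra pass and rounding down to multiples of $\epsilon w_{\max}/n$. We write $OPT$ for the maximum weight of a matching. Logarithms are in base 2.

## 2.1 The Dual of the Matching Polytope

**Definition 1.** A **laminar dual** $d=(x,z)$ assigns values $x_i\ge0$ to the vertices and $z_U\ge0$ to the members of a laminar family of odd sets of size at least 3. For distinct $i,j\in V$ let

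$$z(i,j)=\sum_{U\ni i,j}z_U,\qquad d(i,j)=\lfloor x_i+x_j+z(i,j)\rfloor,\qquad \mathrm{cost}(d)=\sum_i x_i+\sum_U\left\lfloor\tfrac{|U|}{2}\right\rfloor z_U .$$

Note that $d(i,j)$ is defined for all pairs, whether or not they are edges. For an integer $a$, we have $d(i,j)\ge a$ exactly when $x_i+x_j+z(i,j)\ge a$. A matching has at most $\lfloor |U|/2\rfloor$ pairs inside $U$. Hence every matching $M$ of the complete graph on $V$ satisfies

$$\sum_{e\in M}d(e)\le \mathrm{cost}(d).\tag{1}$$

**Theorem 1** (Edmonds [11]; see [13]). *Given nonnegative integer weights $a_e$ on all pairs of vertices, the primal-dual blossom algorithm finds in polynomial time a matching $M$ and a half-integral laminar dual $d$ such that $d(e)\ge a_e$ for all pairs and $\mathrm{cost}(d)=\sum_{e\in M}a_e$.*

The state of this algorithm consists of a matching, the nested blossoms with their cycles, an alternating forest and the dual values. For polynomially bounded weights this is $O(n)$ words. The weights are needed only to initialize the dual, to find a tight pair, and to compute the next dual change. Each of these tasks is a scan of all pairs. Therefore $O(n)$ words of working space suffice if the weights can be evaluated on demand.

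## 2.2 A Framework for Accumulating Duals

**Definition 2.** Let $d$ be a laminar dual and let $H\subseteq E$. Suppose that each $e\in H$ has an integer **target** $a_e\le d(e)+w_e$. A **raise** applies Theorem 1 to the weights

$$a'_e=\begin{cases}\max\{d(e),a_e\}& e\in H,\\ d(e)&\text{for all other pairs.}\end{cases}$$

If the result is $(M',d')$, the raise replaces $d$ by $d'$ and reports the matching $M'\cap H$ of $G$.

**Lemma 2.** *A raise satisfies $d'(e)\ge d(e)$ for all pairs, $d'(e)\ge a_e$ for $e\in H$, and $\mathrm{cost}(d')\le\mathrm{cost}(d)+w(M'\cap H)$.*

*Proof.* The first two claims follow from $d'(e)\ge a'_e$. By the bound on the targets and (1),

$$\mathrm{cost}(d')=\sum_{e\in M'}a'_e\le\sum_{e\in M'}d(e)+w(M'\cap H)\le \mathrm{cost}(d)+w(M'\cap H).\qquad\square$$

**Corollary 3.** *Start from the zero dual and perform $T$ raises. Let $d$ be the final dual and $M$ the heaviest matching reported. Then $\mathrm{cost}(d)\le T\,w(M)$. If $d(e)\ge(1-\epsilon)Tw_e$ for all $e\in E$, then $w(M)\ge(1-\epsilon)OPT$.*

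*Proof.* Summing Lemma 2 over the raises gives the first claim. Applying (1) to an optimal matching gives $\mathrm{cost}(d)\ge(1-\epsilon)T\cdot OPT$. □

We always have $T\le n^{O(1)}$. By the first claim, all dual values then fit in $O(1)$ words. So a raise takes polynomial time and $O(n+|H|)$ words.

## 2.3 Limited Independence

**Theorem 4** (Bellare and Rompel [7]). *Let $\ell\ge4$ be even. Let $X$ be a sum of $\ell$-wise independent random variables with values in $[0,1]$, and let $\mu=\mathbb E X$. For every $A>0$,*

$$\Pr[\,|X-\mu|\ge A\,]\le 8\left(\frac{\ell\mu+\ell^2}{A^2}\right)^{\ell/2}.$$

# 3 The Maximum Weighted Matching Problem in Linear Space

The algorithm DELAYMATCH and its analysis have the following parts.

1. Every edge receives a random delay $c_e\in\{0,\dots,L\}$, with small delays being rare. The delays are the same in all passes.

2. After pass $t$ the dual must satisfy $d(e)\ge(t-c_e)w_e$ on every edge. The pass collects the edges for which this fails, and one raise repairs them all.

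3. After about $L/\epsilon$ passes, Corollary 3 gives the approximation. This holds for every choice of the delays.

4. Randomness is used only to bound the number of edges collected. We prove one bound for all laminar duals, so it does not matter that the current dual depends on the delays.

This leads to the following theorem.

**Theorem 5.** *For every $1\le p\le\log n$ there is a randomized polynomial time algorithm that uses $O(\frac p\epsilon)$ passes and $O(n^{1+1/p})$ words, and either returns a matching of weight at least $(1-\epsilon)OPT$ or reports failure. The probability of failure is $2^{-\Omega(n)}$. In particular, $O(\frac{\log n}{\epsilon})$ passes and $O(n)$ words suffice. The same holds for streams of insertions and deletions in which each update carries the weight of its edge.*

**Roadmap:** Section 3.1 gives the algorithm and states the bound on the number of collected edges, Lemma 7. Sections 3.2–3.4 prove this lemma. Section 3.5 completes the proof of Theorem 5.

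## 3.1 Delays and the Algorithm

Let $K\ge2$ be the smallest power of two with $K\ge n^{1/(3p)}$. Let $L=\lceil\log_K n\rceil$. Then

$$K^3\le 8n^{1/p},\qquad 1\le L\le\lceil3p\rceil,\qquad K^L\ge n .$$

We use $18n$-wise independent delays with

$$\Pr[c_e\le h]=K^{h-L}\qquad(h=0,\dots,L).$$

To generate them, choose a random polynomial of degree less than $18n$ over a binary field of size $n^{O(1)}$ with at least $\max\{n^2,K^L\}$ elements. Evaluate it at the name of $e$, and read the first $L\log K$ bits as an integer. Let $c_e$ be the least $h\ge0$ for which this integer is below $K^h$. The polynomial occupies $O(n)$ words.

---

**Algorithm 1** DELAYMATCH

1. Choose the delays. Let $d$ be the zero dual and let $T=\lceil L/\epsilon\rceil$.
2. For $t=1,\dots,T$:
   - (a) In one pass, collect $H_t=\{e\in E: d(e)<(t-c_e)w_e\}$. Report failure if $|H_t|>2^{15}K^3n$.
   - (b) Perform a raise on $H_t$ with targets $(t-c_e)w_e$. Keep the heaviest matching reported so far.
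3. Return that matching.

---

**Lemma 6.** *Unless it reports failure, Algorithm 1 returns a matching of weight at least $(1-\epsilon)OPT$.*

*Proof.* We claim that $d(e)\ge(t-c_e)w_e$ for all $e\in E$ after $t$ passes. This is clear for $t=0$. If it holds for $t-1$, the targets of pass $t$ are at most $d(e)+w_e$, as Definition 2 requires. By Lemma 2, the raise meets the targets on $H_t$ and preserves the inequality on the other edges.

At the end, $d(e)\ge(T-L)w_e\ge(1-\epsilon)Tw_e$, and Corollary 3 applies. □

**Lemma 7.** *Fix $t\ge1$. With probability at least $1-4^{-n}$ the following holds. For every laminar dual $d$ with $d(e)\ge(t-1-c_e)w_e$ for all $e\in E$, at most $2^{15}K^3n$ edges satisfy $d(e)<(t-c_e)w_e$.*

In Sections 3.2–3.4 we fix $t$ and write $a_e(h)=(t-1-h)w_e$.

## 3.2 From Laminar Duals to Spanning Trees

Add a new vertex $\circ$ and join it to every vertex of $V$ by a **ground edge**. For $B\subseteq E$, let $B^+$ be $B$ together with the ground edges.

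Given delays $\gamma$ on $B$ and a vector $x\in\mathbb R^V$, define **reduced weights** on $B^+$ by

$$r_e(x)=a_e(\gamma_e)-x_i-x_j\quad\text{for } e=(i,j)\in B,\qquad r_e(x)=0\quad\text{for ground edges}.$$

Let $F$ be a spanning tree of $B^+$; it has $n$ edges. Write $F[e]$ for the path in $F$ between the endpoints of $e$. Define

$$Q(B,\gamma,F)=\{x\ge0:\ r_e(x)\le r_g(x)\text{ for all }e\in B^+\setminus F\text{ and }g\in F[e]\}.$$

This polyhedron consists of the vectors $x\ge0$ for which $F$ is a maximum spanning tree under $r(x)$. Each of its inequalities has an integer coefficient vector of $\ell_1$ norm at most 4.

For every $e=(i,j)\in E$, whether or not it lies in $B$, let

$$f_{F,x}(e)=x_i+x_j+\min_{g\in F[e]}r_g(x).$$

This is a concave function of $x$, and it involves only the delays of edges in $F$.

**Definition 3.** With respect to $(F,x)$, an edge $e\in E$ with delay $h$ is

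- **violated** if $f_{F,x}(e)<a_e(h)$,
- **tight** if $f_{F,x}(e)=a_e(h)$, and
- **near** if $f_{F,x}(e)<a_e(h)+2w_e$.

Violated edges and tight edges are near. For $e\in B$ we have

$$f_{F,x}(e)-a_e(\gamma_e)=\min_{g\in F[e]}r_g(x)-r_e(x).\tag{2}$$

Suppose that $x\in Q(B,\gamma,F)$. By (2), no edge of $B$ is violated. An edge of $B$ that is not tight is the strictly lightest edge of a cycle, so it belongs to no maximum spanning tree under $r(x)$.

**Lemma 8.** *Let $d$ be a laminar dual with $d(e)\ge a_e(c_e)$ on $E$, and let $H=\{e\in E:d(e)<a_e(c_e)+w_e\}$. There are a spanning tree $F$ of $E^+$ and an extreme point $x^*$ of $Q(E,c,F)$ such that at least $|H|/2$ edges are near with respect to $(F,x^*)$.*

*Proof.* Write $d=(x,z)$ and set $z(i,\circ)=0$. For distinct $i,j,v$ we have

$$z(i,j)\ge\min\{z(i,v),z(v,j)\}.\tag{3}$$

This is immediate if one of the three is $\circ$. Otherwise the sets containing $v$ form a chain. Those that also contain $i$ form an upper segment of the chain, and so do those that contain $j$. Every set in the shorter segment contains both $i$ and $j$, which proves (3).

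Let $F$ be a maximum spanning tree of $E^+$ under $r(x)$, so that $x\in Q:=Q(E,c,F)$. The hypothesis on $d$ gives $z(g)\ge r_g(x)$ for all $g\in E^+$. Applying (3) along $F[e]$, we get

$$f_{F,x}(e)\le x_i+x_j+z(i,j)\qquad\text{for every } e=(i,j)\in E.$$

In particular $f_{F,x}(e)<a_e(c_e)+w_e$ for $e\in H$.

Now keep $F$ fixed and consider

$$\Psi(x')=\sum_{e\in E}\max\left\{0,\ 2-\frac{f_{F,x'}(e)-a_e(c_e)}{w_e}\right\}.$$

This function is convex and $\Psi(x)\ge|H|$. On $Q$ each term is at most 2, and it is positive only if its edge is near.

The polyhedron $Q$ contains no line. A convex function that is bounded above on such a polyhedron attains its maximum at an extreme point. At that point $x^*$ we have $\Psi(x^*)\ge|H|$, so at least $|H|/2$ edges are near. □

## 3.3 Counting Configurations

An extreme point as in Lemma 8 is determined by few edges and their delays. We record this information as follows.

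**Definition 4.** A **configuration** is a tuple $\sigma=(B,\gamma,F,x)$ such that

- $B\subseteq E$, $|B|\le2n$, and $\gamma\in\{0,\dots,L\}^B$;
- $F$ is a spanning tree of $B^+$ and $x$ is an extreme point of $Q(B,\gamma,F)$;
- every $e\in B$, with delay $\gamma_e$, is tight with respect to $(F,x)$.

The set of configurations is finite and does not depend on the random delays. For $e\notin B$, let $p_e(\sigma)$ be the probability, over its own delay, that $e$ is near with respect to $(F,x)$. Let

$$\mu(\sigma)=\sum_{e\in E\setminus B}p_e(\sigma),\qquad \pi(\sigma)=\prod_{e\in B}\Pr[c_e=\gamma_e].$$

**Lemma 9.** *For every $s\ge2$,* $\displaystyle\sum_{\sigma:\ \mu(\sigma)\le sn}\pi(\sigma)\le 2^{14n}s^{2n}$.

*Proof.* Consider an auxiliary experiment. Draw fully independent delays $c'$ with the same marginals as $c$. Form $E'$ by keeping each edge independently with probability $1/s$.

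Call $\sigma=(B,\gamma,F,x)$ *exposed* if $B\subseteq E'$, the delays $c'$ agree with $\gamma$ on $B$, and no edge of $E'\setminus B$ is near. We have $1-u\ge4^{-u}$ for $0\le u\le\frac12$. So if $\mu(\sigma)\le sn$, then

$$\Pr[\sigma\text{ is exposed}]=\pi(\sigma)\,s^{-|B|}\prod_{e\notin B}\left(1-\frac{p_e(\sigma)}{s}\right)\ge\pi(\sigma)\,s^{-2n}4^{-n}.$$

It therefore suffices to show that every outcome $(E',c')$ exposes at most $2^{12n}$ configurations.

Fix an outcome and let $\sigma=(B,\gamma,F,x)$ be exposed. By (2), $x\in Q(E',c',F)$. This polyhedron is contained in $Q(B,\gamma,F)$, so $x$ is one of its extreme points. Also, $B$ is exactly the set of tight edges of $E'$. Thus $(F,x)$ determines $\sigma$, and we count these pairs.

*The choices of $F$.* The degree vector of $F\cap E$ has $n$ nonnegative integer entries with sum at most $2n$. There are at most $\binom{3n}{n}\le2^{3n}$ such vectors.

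Suppose that $\sigma$ and another exposed configuration $(\hat B,\hat\gamma,\hat F,\hat x)$ have the same degree vector. The difference between the reduced weights of $F$ and $\hat F$ then does not depend on the point at which it is evaluated. It is nonnegative at $x$ and nonpositive at $\hat x$, so it is zero. Hence $\hat F$ is also a maximum spanning tree under $r(x)$. All its edges in $E$ are therefore tight with respect to $(F,x)$, which gives $\hat F\subseteq B^+$.

Since $|B^+|\le3n$, at most $2^{3n}$ trees occur with each degree vector. In total at most $2^{6n}$ trees occur.

*The choices of $x$, given $F$.* Write the inequalities of $Q(E',c',F)$ in the form $u\cdot x'\le\beta$. Choose $n$ linearly independent ones that hold with equality at $x$, and let $\bar u$ be the sum of their coefficient vectors. Then $x$ is the unique maximizer of $\bar u\cdot x'$ over the polyhedron, so $\bar u$ determines $x$.

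The vector $\bar u$ is integral and $\|\bar u\|_1\le4n$. There are at most $2^n\binom{5n}{n}\le2^{6n}$ such vectors. □

## 3.4 Proof of Lemma 7

*Proof.* We return to the delays $c$ of the algorithm. Let $s_0=2^{12}K^3$. Call a configuration $(B,\gamma,F,x)$ *bad* if

- $c$ agrees with $\gamma$ on $B$,
- no edge of $E\setminus B$ is violated, and
- more than $2s_0n$ edges of $E\setminus B$ are near.

Suppose that the conclusion of Lemma 7 fails. Lemma 8 gives a tree $F$ and an extreme point $x$ of $Q(E,c,F)$ with more than $2^{14}K^3n\ge2s_0n+2n$ near edges. Choose $n$ linearly independent inequalities of this polyhedron that hold with equality at $x$. Let $B$ consist of $F\cap E$ and the edges of $E\setminus F$ that occur in these inequalities.

Then $|B|\le2n$, all edges of $B$ are tight by (2), and $x$ is an extreme point of $Q(B,c|_B,F)$. So $(B,c|_B,F,x)$ is a bad configuration. It remains to bound the probability that one exists.

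Fix $\sigma=(B,\gamma,F,x)$. The delays agree with $\gamma$ on $B$ with probability $\pi(\sigma)$. Condition on this event. The other delays are then $16n$-wise independent with their original marginals. Let $X$ and $Y$ be the numbers of near and violated edges in $E\setminus B$. Thus $\mathbb EX=\mu(\sigma)$.

For each $e\notin B$ there is an integer $h$ such that $e$ is near exactly when $c_e\le h$, and violated exactly when $c_e\le h-2$. If $h\ge2$, the first probability is at most $K^2$ times the second. If $h\le1$, the first probability is at most $K^{1-L}\le K/n$. Since $m\le n^2/2$,

$$\mu(\sigma)\le K^2\,\mathbb EY+Kn/2.\tag{4}$$

Let $s$ be the smallest number of the form $2^is_0$, $i\ge0$, with $\mu(\sigma)\le sn$. We apply Theorem 4 with $\ell=16n$.

**Case I: $s=s_0$.** If $\sigma$ is bad then $X-\mathbb EX\ge sn$. Since $\mathbb EX\le sn$ and $\ell\le sn$, this has probability at most $8(32/s)^{8n}$.

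**Case II: $s>s_0$.** Here $\mu(\sigma)>sn/2$, so (4) gives $\mathbb EY\ge sn/(4K^2)\ge\ell$. If $\sigma$ is bad then $Y=0$. This has probability at most $8(2\ell/\mathbb EY)^{8n}\le8(128K^2/s)^{8n}$.

In both cases $\sigma$ is bad with probability at most $8\pi(\sigma)(2^7K^2/s)^{8n}$. By Lemma 9, the total over the configurations with $s=2^is_0$ is at most

$$8\left(\frac{2^{70}K^{16}}{s^6}\right)^n=8\left(2^{-2-6i}K^{-2}\right)^n\le8\cdot2^{-(4+6i)n}.$$

The sum over $i\ge0$ is at most $16\cdot16^{-n}\le4^{-n}$. □

## 3.5 Proof of Theorem 5

*Proof.* Lemma 6 gives the approximation, and the number of passes is $T=O(\frac p\epsilon)$. By the proof of Lemma 6, the dual at the start of pass $t$ satisfies the hypothesis of Lemma 7. So the probability of failure is at most $T4^{-n}=2^{-\Omega(n)}$.

The algorithm stores the polynomial, the dual, the best matching, the set $H_t$ and the working space of one raise. This is $O(K^3n)=O(n^{1+1/p})$ words, which is $O(n)$ for $p=\log n$. Every step takes polynomial time.

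Now suppose that the stream contains deletions, and let $G$ be the final graph. During pass $t$, the condition that defines $H_t$ is a fixed predicate of $(e,w_e)$. We ignore the updates that fail it and recover $H_t$ from the others by the standard power sum method [12].

Let $S=2^{15}K^3n$. Name each possible pair $(e,w_e)$ by a distinct element of a prime field of size $n^{O(1)}$ that has more than $S$ elements. Maintain the net number of pairs and the first $S$ power sums of their names. At the end of the pass the net number is $|H_t|$, and we report failure if it exceeds $S$. Otherwise Newton's identities give the polynomial whose roots are the names of $H_t$, and we find the roots by trying every field element. This takes polynomial time and $O(S)$ words. □

# 4 A Deterministic Algorithm for the Maximum Weighted Matching

In this section the stream contains only insertions. The algorithm NETMATCH also performs a sequence of raises, but it selects the edges differently.

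1. We perform $2^h$ raises and group them into dyadic intervals. Ideally, $d(e)$ grows by $2^iw_e$ during an interval of $2^i$ raises.

2. At the start of each interval we compute a small *net* of edges and enforce this rate of growth on it. The edges that fall behind during the interval then have small total importance.

3. Edges that fall behind in the first half of an interval are given more importance in the second half. Only the $O(\log n)$ current intervals need to be remembered.

**Theorem 10.** *For every integer $9\le k\le\log n$ there is a deterministic polynomial time algorithm that finds a matching of weight at least $(1-\epsilon)OPT$ using*

$$O\left(\Big(\frac{\log n}{k\epsilon}\Big)^{1+9/k}\right)\text{ passes}\qquad\text{and}\qquad 2^{4k}\,n\log^{O(1)}n\text{ words}.$$

*In particular, $O(\epsilon^{-1-O(1/\log\log n)}\log n)$ passes and $n\log^{O(1)}n$ words suffice.*

The nets are provided by the next lemma. We write $q(R)=\sum_{e\in R}q_e$.

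**Lemma 11.** *Let $0<\delta<1$. Suppose that each edge arrives with an integer threshold $b_e\ge0$ and an integer importance $q_e\ge1$, both at most $n^{O(1)}$. A deterministic one-pass algorithm, using polynomial time and $\delta^{-4}n\log^{O(1)}n$ words, stores a set $N\subseteq E$ with the following property. Every laminar dual $d$ with $d(e)\ge b_e$ on $N$ satisfies*

$$q(\{e\in E:d(e)<b_e\})\le\delta\,q(E).$$

**Roadmap:** Section 4.1 describes and analyzes the recursion. Section 4.2 proves Lemma 11. Section 4.3 proves Theorem 10.

## 4.1 The Recursion

Let $\alpha=\frac{k}{k+3}$ and $\lambda_i=k\alpha^i$. The procedure ADVANCE$(i,q)$ performs $2^i$ raises on the current dual.

**Definition 5.** If a call to ADVANCE$(i,q)$ starts with the dual $d^0$ and ends with $d^1$, the **lag** of an edge in this call is

$$D_e=\max\left\{0,\ 2^i-\frac{d^1(e)-d^0(e)}{w_e}\right\}.$$

---

**Algorithm 2** ADVANCE$(i,q)$

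1. Let $d^0$ be the current dual. In one pass, compute the set $N$ of Lemma 11 for the importances $q$, the thresholds $b_e=d^0(e)+2^iw_e$ and $\delta=2^{-k}$.
2. Register every $e\in N$, with the target $d^0(e)+\tau w_e$ for the $\tau$-th raise of this call.
3. If $i=0$, perform one raise on the edges registered by all current calls. An edge registered more than once receives its largest target.
4. If $i>0$:
   - (a) Call ADVANCE$(i-1,q)$. Let $D'_e$ be the lags of this call.
   - (b) Call ADVANCE$(i-1,q')$, where $q'_e=q_e\,2^{\lceil\lambda_{i-1}D'_e\rceil}$.
5. Cancel the registrations made in line 2.

---

Each target exceeds by $w_e$ a value that the dual has already reached, so all raises obey Definition 2. The numbers $q_e$ and $b_e$ are not stored. Each current call keeps the duals from its start and from its midpoint, and the numbers are computed from these duals when $e$ arrives.

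**Lemma 12.** *The lags of every call to ADVANCE$(i,q)$ satisfy $\sum_e q_e2^{\lambda_iD_e}\le2q(E)$.*

*Proof.* At the end of the call the dual meets the threshold $b_e$ on all of $N$. The set $R=\{e:D_e>0\}$ consists of the edges whose threshold is not met. Hence $q(R)\le2^{-k}q(E)$ by Lemma 11. The edges outside $R$ contribute at most $q(E)$ to the sum. We show by induction on $i$ that the edges of $R$ also contribute at most $q(E)$.

If $i=0$ then $D_e\le1$, because a raise never decreases $d(e)$. So $R$ contributes at most $2^kq(R)\le q(E)$.

Let $i>0$, and let $D'$ and $D''$ be the lags of the two recursive calls. Then $D_e\le D'_e+D''_e$. The induction hypothesis for the first call gives $q'(E)\le4q(E)$. For the second call it then gives

$$\sum_eq_e2^{\lambda_{i-1}D_e}\le\sum_eq'_e2^{\lambda_{i-1}D''_e}\le8q(E).$$

Since $\lambda_i=\alpha\lambda_{i-1}$, Hölder's inequality yields

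$$\sum_{e\in R}q_e2^{\lambda_iD_e}\le\big(8q(E)\big)^{\alpha}\,q(R)^{1-\alpha}\le2^{3\alpha-k(1-\alpha)}q(E)=q(E).\qquad\square$$

## 4.2 Constructing the Nets

Fix an integer $P\le n^{O(1)}$ larger than every threshold. We first show that the condition $d(e)<b_e$ has a short description.

We consider functions of $(i,a;j,a')$, where $i\ne j$ are vertices and $a,a'\in\{0,\dots,P-1\}$. An **equality test** is a function $\mathbf 1[\phi(i,a)=\psi(j,a')]$, where $\phi$ and $\psi$ are arbitrary labelings. A function has **length** at most $J$ if it is a sum of at most $J$ equality tests with coefficients $\pm1$.

**Lemma 13.** *For every laminar dual $d$, the function $\mathbf 1[\,d(i,j)<((a+a')\bmod P)\,]$ has length $O(\log^4n)$.*

*Proof.* The constant 1 is an equality test, and so is a product of equality tests. Thus length is subadditive and submultiplicative.

A *comparison* $\mathbf 1[\phi(i,a)<\psi(j,a')]$ of real labels has length $O(\log n)$. To see this, replace the labels by their ranks, which have $O(\log n)$ bits, and use one test for each possible position of the first differing bit.

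Represent the laminar family by a rooted tree whose leaves are the vertices, with an added root of value zero. For a node of this tree, let $Z$ be the total $z$-value of the node and its ancestors, where the leaves have value zero. Then $z(i,j)$ is the value of $Z$ at the lowest common ancestor of $i$ and $j$.

Take a heavy path decomposition of the tree. The path from the root to $i$ meets $O(\log n)$ heavy paths $\Pi_1(i),\Pi_2(i),\dots$. Let $Z_s(i)$ be the value of $Z$ at its last node on $\Pi_s(i)$. If $s$ is the last index with $\Pi_s(i)=\Pi_s(j)$, then

$$z(i,j)=\min\{Z_s(i),Z_s(j)\}.$$

The indicator that $s$ is this index equals $\mathbf 1[\Pi_s(i)=\Pi_s(j)]-\mathbf 1[\Pi_{s+1}(i)=\Pi_{s+1}(j)]$, where undefined paths count as unequal. It has length at most 2.

Finally, $(a+a')\bmod P=a+a'-\omega P$ with $\omega\in\{0,1\}$, and the indicator of each value of $\omega$ is a comparison. For fixed $s$ and $\omega$, the condition

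$$x_i+x_j+\min\{Z_s(i),Z_s(j)\}<a+a'-\omega P$$

is a disjunction of two comparisons, so it has length $O(\log^2n)$. Multiplying by the two indicators and summing over $s$ and $\omega$ proves the lemma. □

**Lemma 14.** *Let $\Delta\ge2$ be an integer and let $B\subseteq E$ have $\Delta n$ edges. In polynomial time and $O(|B|)$ words we can find signs $\chi_e\in\{-1,1\}$ such that, for every laminar dual $d$,*

$$\Big|\sum_{e\in B:\ d(e)<b_e}\chi_e\Big|\le\eta|B|,\qquad\text{where }\eta=O(\Delta^{-1/4}\log^5n).$$

*Proof.* Write each edge as $(i,j)$ with $i<j$. Attach it to a left copy of $i$ and a right copy of $j$, opening a new copy whenever the current one has $\Delta$ edges. The resulting bipartite graph has at most $2n$ copies on each side. Color its edges greedily with $2\Delta$ colors so that each color class is a matching.

For each color $s$, define a symmetric 0/1 matrix $A_s$. It is indexed by the pairs $(u,a)$, where $u$ is a copy and $0\le a<P$. The entry between $(u,a)$ and $(v,a')$ is 1 if an edge $e$ of color $s$ joins $u$ to $v$ and $a+a'\equiv b_e\pmod P$. Each row has at most one 1. So every product of these matrices has trace between 0 and $4nP$.

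We choose one sign $\chi_s$ for each color, give it to all edges of that color, and put $A=\sum_s\chi_sA_s$. Let $\ell=\lceil2\log(4nP)/\log\Delta\rceil$. Expand $\mathrm{tr}A^{2\ell}$ as a sum over sequences of $2\ell$ colors. For uniformly random signs, only the sequences in which every color occurs an even number of times contribute to the expectation. There are at most $(2\ell)^\ell(2\Delta)^\ell$ of them. Hence

$$\mathbb E\,\mathrm{tr}A^{2\ell}\le4nP\,(4\ell\Delta)^\ell .$$

We fix the signs one at a time without increasing the conditional expectation. Each conditional expectation is computed by enumerating all sequences of colors and all starting indices, and following the corresponding walk. Since $\Delta\le n$, there are $(2\Delta)^{2\ell}\le\Delta^4(4nP)^8=n^{O(1)}$ sequences. The matrices are never stored. The final signs satisfy

$$\|A\|\le(\mathrm{tr}A^{2\ell})^{1/(2\ell)}\le2\sqrt\ell\,\Delta^{3/4}.$$

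Consider an equality test with labelings $\phi$ and $\psi$. Each copy inherits the labels of its vertex. For a label $y$, let $I_y$ be the set of left indices to which $\phi$ gives this label, and $I'_y$ the set of right indices to which $\psi$ gives it. Then

$$\Big|\sum_{e=(i,j)\in B}\chi_e\sum_{a+a'\equiv b_e}\mathbf 1[\phi(i,a)=\psi(j,a')]\Big|=\Big|\sum_y\mathbf 1_{I_y}^{T}A\,\mathbf 1_{I'_y}\Big|\le\|A\|\sum_y\sqrt{|I_y||I'_y|}\le2nP\|A\|.$$

Sum this over the $J=O(\log^4n)$ tests of Lemma 13. For each edge $e$ there are $P$ pairs $(a,a')$ with $a+a'\equiv b_e$, and on each of them the function in Lemma 13 equals $\mathbf 1[d(e)<b_e]$. The sum in the statement is therefore at most

$$2nJ\|A\|\le4J\sqrt\ell\,\Delta^{-1/4}|B|$$

in absolute value. Since $\ell=O(\log n)$, the lemma follows. □

*Proof of Lemma 11.* Round each importance up to a power of two. The total is now at most $2q(E)$. Keep one buffer for each power of two, and place each arriving edge in the buffer of its importance.

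When a buffer holds $\Delta n$ edges, apply Lemma 14 to it. Discard the larger sign class. Double the importances in the smaller class and move its edges, one at a time, to the next buffer. Let $N$ be the union of the buffers at the end of the pass.

A halving never increases the total importance. So $O(\log n)$ buffers are used, and the total importance that ever enters any one buffer is at most $2q(E)$.

Fix a laminar dual $d$ and let $R=\{e:d(e)<b_e\}$. By Lemma 14, a halving changes the importance of $R$ by at most $\eta$ times the importance of the buffer. All halvings together change it by $O(\eta\log n)\,q(E)$. This is at most $\delta q(E)$ for a suitable $\Delta=O(\delta^{-4}\log^{24}n)$.

If $d(e)\ge b_e$ on $N$, then the final importance of $R$ is zero, and hence $q(R)\le\delta q(E)$. The space is $O(\Delta n\log n)$ words. □

## 4.3 Proof of Theorem 10

*Proof.* Let $\rho=\frac{2\log n}{k\epsilon}$ and let $h$ be the least integer with $(2\alpha)^h\ge\rho$. The algorithm NETMATCH starts from the zero dual, calls ADVANCE$(h,q)$ with all $q_e=1$, and returns the heaviest matching reported.

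By Lemma 12, every lag of this call satisfies $2^{\lambda_hD_e}\le2m\le n^2$. Therefore

$$D_e\le\frac{2\log n}{k\alpha^h}\le\epsilon2^h .$$

The final dual thus has $d(e)\ge(1-\epsilon)2^hw_e$ on every edge. Corollary 3 with $T=2^h$ gives the approximation.

For $k\ge9$ we have $\log(2\alpha)=1-\log(1+\frac3k)\ge1-\frac{9}{2k}\ge(1+\frac9k)^{-1}$. Hence $2^h\le2\rho^{1+9/k}$. There are fewer than $2^{h+1}$ calls and each makes one pass, which gives the number of passes.

In particular $2^h\le n^{O(1)}$. The total importance grows by a factor of at most 4 at each level of the recursion. So all importances are at most $4^hm\le n^{O(1)}$, as Lemma 11 requires. The thresholds are polynomially bounded by Corollary 3.

At most $h+1=O(\log n)$ calls are current at any time, and each stores two duals and one net. This is $2^{4k}n\log^{O(1)}n$ words. The total time is polynomial. Taking $k=\lceil\log\log n\rceil+9$ gives the last statement of the theorem. □
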